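\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sep}{\mathrm{sep}}

\begin{document}

\title[Coefficient rings for triple Massey products]
{Coefficient rings for triple Massey products in Galois cohomology}
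\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the commutative rings $R$ of characteristic $m>0$ such that, over all fields with a primitive $m$th root of unity, every non-empty triple Massey product of classes in $H^1(G_F,R)$ contains $0$.
They are the rings in which $\lambda^p\equiv\lambda\pmod{pR}$ for all elements $\lambda$ and all primes $p$.
In particular, triple Massey vanishing fails for every finite coefficient field which is not a prime field, already over the function field of a complex surface.
\end{abstract}

\maketitle

Let $G_F$ be the absolute Galois group of a field $F$, and let $R$ be a commutative ring, with the discrete topology and the trivial $G_F$-action.
A basic embedding problem asks when three characters $\chi_1,\chi_2,\chi_3\colon G_F\to R$ form the superdiagonal of a representation of $G_F$ in the group $\U_4(R)$ of unipotent upper-triangular $4\times4$ matrices.
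A necessary condition is that $\chi_1\cup\chi_2=\chi_2\cup\chi_3=0$.
The remaining obstruction is the \textsl{triple Massey product} $\langle\chi_1,\chi_2,\chi_3\rangle\subseteq H^2(G_F,R)$.
This set is non-empty exactly when the two cup products vanish, and it contains $0$ exactly when the representation exists.
It is called \textsl{essential} if it has the first property but not the second.

Min\'a\v c and T\^an \cite{MT17} introduced the vanishing property for Massey products with respect to an arbitrary commutative coefficient ring, and conjectured it for absolute Galois groups when $R=\F_p$.
For these coefficients, essential products are known not to occur in the following cases:
\begin{enumerate}
\item[1)]
triple products with $p=2$, over global fields (Hopkins and Wickelgren \cite{HoW15}) and then over all fields \cite{MT17};
\item[2)]
triple products for all $p$ and all fields (Matzri \cite{Mat14}, Efrat and Matzri \cite{EM17}, Min\'a\v c and T\^an \cite{MT16});
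\item[3)]
products of every length $n\geq3$ over number fields (Harpaz and Wittenberg \cite{HaW23});
\item[4)]
fourfold products with $p=2$ over all fields (Merkurjev and Scavia \cite{MSa}).
\end{enumerate}
Counterexamples to the conjecture for odd $p$ were recently announced in \cite{Pre26}.
By 2), these must involve products of length at least $4$.

These results leave open the question of which coefficient rings can replace $\F_p$ in 2).
Even for $R=\F_{p^2}$ one cannot simply extend scalars.
A relation $\chi_1\cup\chi_2=0$ over $\F_{p^2}$ need not hold for the components of the characters, and the indeterminacy of the product does not depend linearly on its entries.
In this paper we answer the question for all rings of positive characteristic:

\begin{mainthm}
Let $R$ be a commutative ring of characteristic $m\geq2$.
The following conditions are equivalent:
\begin{enumerate}
\item[(1)]
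$\lambda^p-\lambda\in pR$ for every $\lambda\in R$ and every prime $p$.
\item[(2)]
For every field $F$ containing a primitive $m$th root of unity, no triple Massey product of classes in $H^1(G_F,R)$ is essential.
\item[(3)]
No such product is essential for $F=\C(x_1,\ldots,x_{3m+1})$.
\item[(4)]
No such product is essential when $F$ is the function field of a complex algebraic surface.
\end{enumerate}
\end{mainthm}

A finite ring satisfies (1) if and only if it is a product of rings $\Z/d$.
Thus, for every prime power $q$ which is not a prime, there are a field $F\supseteq\C$ and characters $\chi_1,\chi_2,\chi_3\colon G_F\to\F_q$ with $\chi_1\cup\chi_2=\chi_2\cup\chi_3=0$ which do not lift to $\U_4(\F_q)$.
The same holds for the dual numbers over $\F_p$.
The dimension in (4) is the least possible, since $H^2(G_F,R)=0$ for function fields of complex curves, by Tsen's theorem.

The implication (1)$\Rightarrow$(2) is an adaptation of the argument of Efrat and Matzri, and the Hilbert 90 computation in it is theirs \cite[\S5]{EM17}.
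The new part is the converse.
When $\lambda$ violates (1), we exhibit an essential product of the form $\langle a_1+\lambda a_2,(b),a_3\rangle$, where $b$ is a norm from the three cyclic extensions defined by the characters $a_1,a_2,a_3$.
We show that the corner entry of a representation in $\U_4$ would give an impossible relation in a divisor class group (Theorem \ref{essential}).

The closest earlier work is that of Merkurjev and Scavia.
They use tori and permutation lattices to construct fourfold products mod $p$ which are undefined although the consecutive cup products vanish \cite{MSb}.
The idea of testing a generic embedding problem on the permutation module of divisors, one stabilizer at a time, appears in their study of negligible cohomology \cite{MSc}.
For $p=2$, related phenomena for triquadratic extensions were found by Shapiro, Tignol and Wadsworth \cite{STW82}.
Our examples concern the coefficient ring only.
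They give no information on the Min\'a\v c--T\^an conjecture with coefficients in $\F_p$, and we do not decide which rings admit essential triple products over number fields.

\section{Massey products and change of coefficients}

Let $G$ be a profinite group acting trivially on the discrete commutative ring $R$.
All cochains are continuous, and $H^1(G,R)=\Hom(G,R)$.
For a $1$-cochain $\varphi$ we have $(\partial\varphi)(g,h)=\varphi(g)+\varphi(h)-\varphi(gh)$.
Given $\chi_1,\chi_2,\chi_3\in H^1(G,R)$, the \textbf{triple Massey product} $\langle\chi_1,\chi_2,\chi_3\rangle$ consists of the classes of the $2$-cocycles
\[
\chi_1\cup\varphi_{23}+\varphi_{12}\cup\chi_3,
\qquad\text{where }\ \partial\varphi_{12}=\chi_1\cup\chi_2,\quad\partial\varphi_{23}=\chi_2\cup\chi_3.
\]
The next facts are standard, and (b) is due to Dwyer \cite{Dwy75}.

\begin{prop}
\label{basic}
\begin{enumerate}
\item[(a)]
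$\langle\chi_1,\chi_2,\chi_3\rangle\neq\emptyset$ if and only if $\chi_1\cup\chi_2=\chi_2\cup\chi_3=0$ in $H^2(G,R)$.
In this case it is a coset of $\chi_1\cup H^1(G,R)+H^1(G,R)\cup\chi_3$.
\item[(b)]
$0\in\langle\chi_1,\chi_2,\chi_3\rangle$ if and only if there is a continuous homomorphism $\rho\colon G\to\U_4(R)$ with $\rho_{i,i+1}=\chi_i$ for $i=1,2,3$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) \quad
The cochains $\varphi_{12},\varphi_{23}$ exist exactly when the cup products vanish, and each of them is then determined up to a homomorphism $G\to R$.

\medskip

(b) \quad
A continuous map $\rho\colon G\to\U_4(R)$ with the given superdiagonal is a homomorphism if and only if
\[
\partial\rho_{13}=-\chi_1\cup\chi_2,\quad
\partial\rho_{24}=-\chi_2\cup\chi_3,\quad
\partial\rho_{14}=-\chi_1\cup\rho_{24}-\rho_{13}\cup\chi_3.
\]
Take $\varphi_{12}=-\rho_{13}$ and $\varphi_{23}=-\rho_{24}$.
\end{proof}

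In particular, the property of containing $0$ is preserved by ring homomorphisms $R\to R'$ and by pullback along continuous homomorphisms $G'\to G$.

\begin{lem}
\label{localization}
A non-empty triple Massey product over $R$ contains $0$ if the induced product over $R_\mm$ contains $0$ for every maximal ideal $\mm$ of $R$.
\end{lem}
\begin{proof}
Continuous cochains take finitely many values, so $C^\bullet(G,R_\mm)=C^\bullet(G,R)\otimes_RR_\mm$.
Hence the formation of the $R$-module
\[
H^2(G,R)\big/\bigl(\chi_1\cup H^1(G,R)+H^1(G,R)\cup\chi_3\bigr)
\]
commutes with localization.
By Proposition \ref{basic}(a), the product is an element of this module, and by assumption all its localizations are zero.
\end{proof}

\begin{lem}
\label{rings}
A ring $R$ of characteristic $m\geq2$ satisfies condition {\rm(1)} of the Main Theorem if and only if each localization $R_\mm$ at a maximal ideal is isomorphic to $\Z/d$ for some $d\mid m$.
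\end{lem}
\begin{proof}
Assume (1), put $S=R_\mm$, and let $p$ be the residue characteristic of $S$.
The other primes are units in $S$, so $p$ is nilpotent.
Every element $x$ of the local ring $S/pS$ satisfies $\prod_{i\in\F_p}(x-i)=0$, and at most one of these factors is a non-unit.
Hence $S/pS=\F_p$, that is, $S=\Z\cdot1+pS$.
Iterating, we obtain $S=\Z\cdot1$.

The converse follows from Fermat's little theorem, since membership in $pR$ can be tested locally.
\end{proof}

When a field $F$ contains a primitive $m$th root of unity, we fix one, say $\zeta$, and use $\zeta^{m/d}$ to identify $\mu_d$ with $\Z/d$ for $d\mid m$.
We write $(b)\in H^1(G_F,\Z/m)$ for the Kummer class of $b\in F^\times$.
If $mR=0$, we use the same notation for a class over $\Z/m$ and for its image over $R$.

\begin{lem}
\label{Laurent}
Suppose that $mR=0$ and that $F$ contains a primitive $m$th root of unity.
Then an essential triple Massey product over $F$ remains essential over $F((s))$.
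\end{lem}
\begin{proof}
One has
\[
H^n(G_{F((s))},R)=H^n(G_F,R)\oplus\bigl((s)\cup H^{n-1}(G_F,R)\bigr);
\]
see \cite[Part I, \S7]{GMS03} for finite coefficient groups, and pass to the direct limit.
The projection onto the first summand commutes with cup products by classes defined over $F$.
So if a value of the product over $F$ lies in the indeterminacy over $F((s))$, then it lies in the indeterminacy over $F$.
\end{proof}

\section{Cyclic coefficients}

Let $m\geq2$, let $F$ be a field containing a primitive $m$th root of unity, and write $G=G_F$.
For $\chi\in H^1(G,\Z/m)$, let $E_\chi$ be the $F$-algebra of all families $(y_j)_{j\in\Z/m}$ in $F_\sep$ such that $g(y_j)=y_{j+\chi(g)}$ for all $g\in G$.
It is a Galois algebra over $F$, whose group $C$ is generated by the shift $\sigma$, $(\sigma y)_j=y_{j+1}$.
As an algebra it is a product of copies of the fixed field of $\Ker(\chi)$.
By the theory of cyclic algebras \cite[Ch.\ XIV, \S1]{Ser79}:
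\begin{enumerate}
\item[(A)]
$\chi\cup(b)=0$ if and only if $b$ is a norm from $E_\chi^\times$;
\item[(B)]
the kernel of the restriction $H^2(G,\Z/m)\to H^2(E_\chi,\Z/m)$ is $\chi\cup H^1(G,\Z/m)$.
\end{enumerate}
Here the cohomology of a product of fields is the product of the Galois cohomology groups of its factors.

In $\Z[C]$ let $N=\sum_{i=0}^{m-1}\sigma^i$ and $D=\sum_{i=0}^{m-1}i\sigma^i$.
Then
\begin{equation}
\label{derivative}
(\sigma-1)D=m-N.
\end{equation}
We identify the group $P$ of $m$th roots of unity in $E_\chi\otimes_FF_\sep$ with $(\Z/m)[C]$, on which $g\in G$ acts as multiplication by $\sigma^{-\chi(g)}$.
Shapiro's lemma and Kummer theory give $C$-equivariant identifications
\[
H^n(G,P)=H^n(E_\chi,\Z/m),\qquad H^1(G,P)=E_\chi^\times/(E_\chi^\times)^m,
\]
compatible with cup products by classes from $H^\bullet(G,\Z/m)$.
The map $\Z/m\to P$, $1\mapsto N$, induces the restriction, and the augmentation $P\to\Z/m$ induces the norm.

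By (\ref{derivative}), the submodule $J=DP$ is free over $\Z/m$ on $e_0=N$ and $e_1=D$, and
\[
ge_0=e_0,\qquad ge_1=e_1+\chi(g)e_0.
\]
Thus there is an exact sequence
\begin{equation}
\label{J}
0\to\Z/m\xrightarrow{\ e_0\ }J\to\Z/m\to0,
\end{equation}
whose connecting homomorphisms are given by the cup product with $\chi$.
The composition of $D\colon P\to J$ with $J\to\Z/m$ is the augmentation.

For $m$ prime the next result is the theorem of \cite{EM17}.
Working with Galois algebras lets the same computation go through for all $m$.

\begin{prop}
\label{cyclic}
No triple Massey product of classes in $H^1(G,\Z/m)$ is essential.
\end{prop}
\begin{proof}
Suppose that $\chi_1\cup\chi_2=\chi_2\cup\chi_3=0$, and write $\chi_2=(b)$.
For $i=1,3$ let $E_i=E_{\chi_i}$, with operators $\sigma_i,N_i,D_i$.
Let $E=E_1\otimes_FE_3$, and write $E^\times$ additively.

By (A) there are $y_i\in E_i^\times$ with $N_1y_1=b=N_3y_3$.
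Then $y_1-y_3$ has trivial norm with respect to the cyclic group $\langle\sigma_1\sigma_3\rangle$.
Hilbert's Theorem 90, which holds for Galois algebras over finite products of fields, gives $t\in E^\times$ with $y_1-y_3=(\sigma_1\sigma_3-1)t$.
Applying $N_3$ and using (\ref{derivative}), we get
\[
(\sigma_1-1)N_3t=my_1-b=(\sigma_1-1)D_1y_1.
\]
Hence $f=D_1y_1-N_3t$ lies in $F^\times$.

Now take $P$ and $J$ for $\chi=\chi_1$.
Let $\xi\in H^1(G,J)$ be the image of $y_1\in H^1(G,P)$ under $D_1\colon P\to J$, minus $(f)e_0$.
The image of $\xi$ in $H^1(G,\Z/m)$ is $\chi_2$, and its image in $H^1(G,P)$ is the class of $N_3t$.

Since $\chi_2\cup\chi_3=0$, the sequence (\ref{J}) shows that $\xi\cup\chi_3=\alpha e_0$ for some $\alpha\in H^2(G,\Z/m)$.
The restriction of $\alpha$ to $E_1$ is $(N_3t)\cup\chi_3$.
It vanishes by (A), applied to the factors of $E_1$.
By (B), $\alpha$ lies in the image of the connecting homomorphism of (\ref{J}).
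Therefore $\xi\cup\chi_3=0$ in $H^2(G,J)$.

Represent $\xi$ by a cocycle $\psi e_0+\chi_2e_1$.
We obtain a cochain $\eta=\eta_0e_0+\eta_1e_1$ with $\eta(gh)=\eta(g)+g\eta(h)+\xi(g)\chi_3(h)$.
This identity and the cocycle identity for $\xi$ say that
\[
\begin{pmatrix}
1&\chi_1&\psi&\eta_0\\
0&1&\chi_2&\eta_1\\
0&0&1&\chi_3\\
0&0&0&1
\end{pmatrix}
\]
is a homomorphism $G\to\U_4(\Z/m)$.
Now apply Proposition \ref{basic}(b).
\end{proof}

\section{Functions on $(\Z/m)^3$}

Fix $m\geq2$ and a prime $p\mid m$.
Let $\Gamma=(\Z/m)^3$, with coordinate projections $a_1,a_2,a_3\colon\Gamma\to\Z/m$, and let $\bar a_3$ be the reduction of $a_3$ modulo $p$.
The group $\Gamma$ acts on the lattice $\Z^\Gamma$ of integer-valued functions by $(\gamma f)(x)=f(x-\gamma)$.
Let $P_i$ be the sublattice of functions which factor through $a_i$, and set
\[
\Lambda=P_1+P_2+P_3,\qquad Q=\Z^\Gamma/\Lambda.
\]

\begin{lem}
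\label{H1}
Let $H$ be a subgroup of $\Gamma$.
\begin{enumerate}
\item[(a)]
If $H\supseteq\Ker(a_3)$, then $H^1(H,\Lambda)=0$.
\item[(b)]
If $p\Gamma\subseteq H\subsetneq H'\subseteq\Gamma$, then $\Cor\colon H^1(H,\Lambda)\to H^1(H',\Lambda)$ is zero.
\end{enumerate}
\end{lem}
\begin{proof}
There is an exact sequence
\[
0\to W\to P_1\oplus P_2\oplus P_3\to\Lambda\to0,
\]
where $W\subseteq\Z^3$ consists of the triples of constant functions with sum $0$.
The $P_i$ are permutation lattices, so $H^1(H,P_i)=0$.
Hence $H^1(H,\Lambda)$ is the kernel of $H^2(H,W)\to\bigoplus_iH^2(H,P_i)$, compatibly with corestriction.

We identify $H^2(H,\Z)$ with $\Hom(H,\Q/\Z)$.
Then $H^2(H,W)$ is the group of triples of characters of $H$ with sum $0$.
By Shapiro's lemma, the kernel of $H^2(H,\Z)\to H^2(H,P_i)$ consists of the characters which vanish on $H\cap\Ker(a_i)$.
Such a character extends to a character of $\Gamma$ which factors through $a_i$.
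Consequently, the elements of $H^1(H,\Lambda)$ are the triples $(\psi_1|_H,\psi_2|_H,\psi_3|_H)$, where $\psi_i\colon\Gamma\to\Q/\Z$ factors through $a_i$ and $\psi_1+\psi_2+\psi_3$ vanishes on $H$.

\medskip

(a) \quad
Here $H$ contains the first two factors of $\Gamma$.
So $\psi_1=\psi_2=0$, and then $\psi_3|_H=0$.

\medskip

(b) \quad
Here $\psi_1+\psi_2+\psi_3$ vanishes on $p\Gamma$, so $p\psi_i=0$ for each $i$.
Since $p$ divides $(H':H)$, we get $\Cor(\psi_i|_H)=(H':H)\psi_i|_{H'}=0$.
\end{proof}

For a function $f$ on $\Gamma$ with values in an abelian group, let
\[
\Delta(f)=f(1,0,1)-f(1,0,0)-f(0,0,1)+f(0,0,0).
\]
Then $\Delta$ vanishes on constants, on homomorphisms, and on functions of a single coordinate.
In particular it induces a homomorphism $\Delta\colon Q\to\Z$.

\begin{prop}
\label{orbit sums}
Let $H$ be a subgroup of $\Gamma$ and let $q\in Q^H$.
\begin{enumerate}
\item[(a)]
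One has $\sum_{\gamma\in\Gamma/H}\gamma q=0$.
\item[(b)]
Let $\ell\colon\Gamma\to\F_p$ be a homomorphism which vanishes on $H$.
Suppose that either $\ell=\bar a_3$, or $\dim_{\F_p}\Gamma/(H+p\Gamma)\geq2$.
Then
\[
\sum_{\gamma\in\Gamma/H}\ell(\gamma)\Delta(\gamma q)=0\quad\text{in }\F_p.
\]
\end{enumerate}
\end{prop}
\begin{proof}
For every subgroup $H'$ of $\Gamma$ there is an exact sequence
\begin{equation}
\label{lifting}
(\Z^\Gamma)^{H'}\to Q^{H'}\to H^1(H',\Lambda).
\end{equation}

(a) \quad
The sum lies in $Q^\Gamma$.
By (\ref{lifting}) and Lemma \ref{H1}(a), it is the class of a constant function, and constant functions lie in $\Lambda$.

\medskip

(b) \quad
We may assume that $\ell\neq0$.
Let $H'=\Ker(\ell)$ and $q'=\sum_{\gamma\in H'/H}\gamma q$.
We claim that $q'$ maps to $0$ in $H^1(H',\Lambda)$.
If $\ell=\bar a_3$, this follows from Lemma \ref{H1}(a).
In the other case $H+p\Gamma$ is a proper subgroup of $H'$.
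The image of $q'$ is a corestriction from $H$, and hence from $H+p\Gamma$, so Lemma \ref{H1}(b) applies.

Thus $q'$ is the class of an $H'$-invariant function $f\in\Z^\Gamma$.
The sum in question is the value of $\Delta$ on the $\F_p$-valued function
\[
x\longmapsto\sum_{\gamma\in\Gamma/H'}\ell(\gamma)f(x-\gamma)
=\ell(x)\sum_{y\in\Gamma/H'}f(y)-\sum_{y\in\Gamma/H'}\ell(y)f(y).
\]
This function is a homomorphism plus a constant, so $\Delta$ vanishes on it.
\end{proof}

\section{Massey products not containing $0$}

Let $k$ be a field containing a primitive $m$th root of unity.
We first isolate the geometric properties which make the obstruction work.

\begin{defin}
\label{test}
A \textbf{test variety} over $k$ is a normal integral quasi-projective $k$-variety $X$ with a $\Gamma$-action, together with a nonzero function $b\in k(X)^\Gamma$ and a prime divisor $Z_0$, such that:
\begin{enumerate}
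\item[(i)]
the divisors $Z_\gamma=\gamma Z_0$, $\gamma\in\Gamma$, are distinct, and $\dv(b)=\sum_\gamma Z_\gamma$;
\item[(ii)]
the map $f\mapsto\sum_\gamma f(\gamma)[Z_\gamma]$ induces an isomorphism of $Q$ onto the divisor class group $\Cl(X)$;
\item[(iii)]
$b$ is a norm from $k(X)^{\Ker(a_i)}$ to $k(X)^\Gamma$ for $i=1,2,3$.
\end{enumerate}
\end{defin}

Given a test variety, put $L=k(X)$ and $F=L^\Gamma$.
By (i) the action is faithful, so $L/F$ is Galois with group $\Gamma$.
We regard $a_1,a_2,a_3$ as elements of $H^1(G_F,\Z/m)$, and we use (ii) to identify the $\Gamma$-modules $\Cl(X)$ and $Q$.

\begin{thm}
\label{essential}
Let $R$ be a commutative ring with $mR=0$.
Suppose that $\lambda\in R$ satisfies $\lambda^p-\lambda\notin pR$ for some prime $p$.
Then for every test variety the product
\[
\langle a_1+\lambda a_2,(b),a_3\rangle\subseteq H^2(G_F,R)
\]
is essential.
\end{thm}
\begin{proof}
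Note that $p\mid m$, because $pR\neq R$.
By (iii) and (A) we have $a_i\cup(b)=0$ for $i=1,2,3$, so the product is non-empty.
Assume that it contains $0$.

Choose a localization $S$ of $R/pR$ at a maximal ideal such that $\lambda^p-\lambda\neq0$ in $S$.
Thus $S$ is a local $\F_p$-algebra and $\lambda\notin\F_p$.
Let $\mm$ be its maximal ideal, and consider $a=a_1+\lambda a_2$ and $c=a_3$ as homomorphisms $\Gamma\to S$.
Proposition \ref{basic}(b) yields a continuous homomorphism $\rho\colon G_F\to\U_4(S)$, which we write in $2\times2$ blocks:
\[
\rho=\begin{pmatrix}A&B\\0&A'\end{pmatrix},\qquad
A=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad
A'=\begin{pmatrix}1&c\\0&1\end{pmatrix}.
\]

On $G_L$ the blocks $A$ and $A'$ are trivial.
Hence the entries of $B|_{G_L}$ are homomorphisms, and by Kummer theory they are elements of $H^1(G_L,S)=L^\times\otimes_\Z S$.
Write
\[
B|_{G_L}=\begin{pmatrix}u&w\\b\otimes1&v\end{pmatrix}.
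\]
For $g\in G_F$ and $h\in G_L$ we have $B(g^{-1}hg)=A(g)^{-1}B(h)A'(g)$.
So, for the natural action of $\Gamma$ on $L^\times\otimes S$,
\[
\gamma^{-1}\bigl(B|_{G_L}\bigr)=A(\gamma)\,B|_{G_L}\,A'(\gamma)^{-1}.
\]
Every prime divisor $Z$ of $X$ gives an $S$-linear map $\ord_Z\colon L^\times\otimes S\to S$, and $\ord_{\gamma Z}=\ord_Z\circ\,\gamma^{-1}$.
Abbreviate $\ord_Z(u),\ord_Z(v),\ord_Z(w)$ by $u_Z,v_Z,w_Z$.
Comparing the upper right entries, we obtain
\begin{equation}
\label{corner}
w_{\gamma Z}=w_Z+v_Za(\gamma)-u_Zc(\gamma)-\ord_Z(b)\,a(\gamma)c(\gamma).
\end{equation}

Principal divisors have trivial class, so
\begin{equation}
\label{principal}
\sum_Zw_Z\,\Delta([Z])=0\quad\text{in }S.
\end{equation}
We evaluate this finite sum modulo $\mm$, one $\Gamma$-orbit at a time.

The orbit of $Z_0$ contributes the value of $\Delta$ on the function $\gamma\mapsto w_{Z_\gamma}$.
By (\ref{corner}) and (i), this value is $-\Delta(ac)=-1$.

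Now let $Z$ lie in any other orbit, and let $H$ be its stabilizer.
Then $q=[Z]\in Q^H$ and $\ord_Z(b)=0$.
By (\ref{corner}), $w_{\gamma Z}=w_Z+\ell(\gamma)$, where the homomorphism
\[
\ell=v_Za-u_Zc\colon\Gamma\to S
\]
vanishes on $H$.
By Proposition \ref{orbit sums}(a), the orbit contributes
\[
T=\sum_{\gamma\in\Gamma/H}\ell(\gamma)\Delta(\gamma q).
\]
We show that $T\in\mm$.

\medskip

\noindent
Case I: \textsl{$v_Z$ is a unit.} \quad
The image of $\ell$ contains $\ell(1,0,0)=v_Z$ and $\ell(0,1,0)=\lambda v_Z$.
These elements are linearly independent over $\F_p$, since $\lambda\notin\F_p$.
Hence $\dim_{\F_p}\Gamma/(H+p\Gamma)\geq2$.
Expand $\ell$ in an $\F_p$-basis of $S$ and apply Proposition \ref{orbit sums}(b) to each coordinate.
This gives $T=0$.

\medskip

\noindent
Case II: \textsl{$v_Z\in\mm$ and $u_Z$ is a unit.} \quad
Then $\ell\equiv-u_Z\bar a_3\pmod\mm$, so $\bar a_3$ vanishes on $H$.
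Proposition \ref{orbit sums}(b), applied to $\bar a_3$, gives $T\in\mm$.

\medskip

\noindent
Case III: \textsl{$u_Z,v_Z\in\mm$.} \quad
Then $\ell$ takes its values in $\mm$, so $T\in\mm$.

\medskip

Thus (\ref{principal}) implies that $-1\in\mm$, a contradiction.
\end{proof}

\section{Construction of test varieties}

\begin{exam}
\label{toric}
Let $\Lambda_+$ be the monoid of non-negative functions in $\Lambda$, and let $X=\Spec k[\Lambda_+]$.
We write $e^f$ for the monomial attached to $f\in\Lambda$, and let $\Gamma$ act by $\gamma e^f=e^{\gamma f}$.
Then $X$ is the normal affine toric variety of the cone spanned by the evaluation maps $\epsilon_\gamma\colon f\mapsto f(\gamma)$ in $\Hom(\Lambda,\mathbb{R})$.

The $\epsilon_\gamma$ are distinct, because $\Lambda$ separates the points of $\Gamma$, and they all take the value $1$ on the constant function $\mathbf1$.
Hence they are primitive, they lie on distinct rays, and the cone is strongly convex.
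Some $\epsilon_\gamma$ spans an edge of the cone.
As $\Gamma$ permutes them transitively, they all do.
So they correspond bijectively to the torus-invariant prime divisors $Z_\gamma$ of $X$.
By \cite[\S\S3.3--3.4]{Ful93},
\[
\dv(e^f)=\sum_\gamma f(\gamma)Z_\gamma,\qquad\Cl(X)=\Z^\Gamma/\Lambda.
\]
Thus (i) and (ii) hold for $b=e^{\mathbf1}$.
Finally, let $f_i\in P_i$ be the characteristic function of $\Ker(a_i)$.
Then $e^{f_i}$ is fixed by $\Ker(a_i)$, and its norm is $b$.
This proves (iii), so $X$ is a test variety.
Its dimension is $3m-2$.
\end{exam}

To lower the dimension we use two theorems of Ravindra and Srinivas.
Let $\bar X$ be a normal projective complex variety with canonical sheaf $K_{\bar X}$, and let $\pi\colon\bar X\to\mathbb{P}^n$ be a morphism such that $\pi^*\mathcal O(1)$ is ample.
Let $\bar Y$ be the preimage of a very general hyperplane.
Then the restriction $\Cl(\bar X)\to\Cl(\bar Y)$ is an isomorphism if $\dim\bar X\geq4$ \cite{RS06}.
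It is also an isomorphism if $\dim\bar X=3$ and $(\pi_*K_{\bar X})(1)$ is globally generated \cite{RS09}.

\begin{prop}
\label{surface}
There is a test variety of dimension $2$ over $\C$.
\end{prop}
\begin{proof}
In view of Example \ref{toric}, it suffices to pass from a test variety $X$ of dimension $d\geq3$ to one of dimension $d-1$.
Choose a projective closure of $X/\Gamma$, and let $\bar X$ be its normalization in $\C(X)$.
Then $\Gamma$ acts on $\bar X$, the variety $X$ is a $\Gamma$-stable open subset, and we have a finite $\Gamma$-invariant morphism $\pi\colon\bar X\to\mathbb{P}^n$.
After composing $\pi$ with a Veronese embedding, we may assume that $(\pi_*K_{\bar X})(1)$ is globally generated.

Let $\bar Y$ be the preimage of a very general hyperplane, and put $Y=\bar Y\cap X$.
Both are $\Gamma$-stable, and by Bertini's theorems they are normal and integral.
Consider the closures of the $Z_\gamma$ and the divisorial components of $\bar X\setminus X$.
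They have dimension $d-1\geq2$.
So, again by Bertini's theorems, they cut out distinct prime divisors on $\bar Y$, each with multiplicity one.
The singular locus of $\bar X$ and the other components of $\bar X\setminus X$ meet $\bar Y$ in codimension at least $2$.

Therefore the isomorphism $\Cl(\bar X)\cong\Cl(\bar Y)$ matches the subgroups generated by the boundary divisors.
It induces an isomorphism $\Cl(X)\cong\Cl(Y)$, which sends $[Z_\gamma]$ to $[Z_\gamma\cap Y]$.
Moreover, $\dv(b|_Y)=\sum_\gamma(Z_\gamma\cap Y)$.
This gives (i) and (ii) for $Y$.
Three fixed functions with norm $b$, as in (iii), restrict to nonzero rational functions on a general $Y$, and this gives (iii).
\end{proof}

\begin{prop}
\label{rational}
Let $R$ and $\lambda$ be as in Theorem \ref{essential}.
Then there is an essential triple Massey product with coefficients in $R$ over the rational function field in $3m+1$ variables over $k$.
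\end{prop}
\begin{proof}
Let $K=k(x,x_{ij})$, where $1\leq i\leq3$ and $0\leq j<m$.
Let $n_i\in k[x,x_{ij}]$ be the norm of $\sum_jx_{ij}\theta^j$ from $K[\theta]/(\theta^m-x)$ to $K$.
Then $(x)\cup(n_i)=0$, so the product
\begin{equation}
\label{generic}
\langle(n_1)+\lambda(n_2),(x),(n_3)\rangle
\end{equation}
is non-empty.

Take $F$ and $b$ from Example \ref{toric}, and write $a_i=(r_i)$ with $r_i\in F^\times$.
Since $(b)\cup(r_i)=0$, the element $r_i$ is the norm of some $\sum_jb_{ij}\theta^j$ in $F[\theta]/(\theta^m-b)$, where $b_{ij}\in F$.
Let $F'$ be the iterated Laurent series field over $F$ in variables $s$ and $s_{ij}$.
Embed $K$ in $F'$ by $x\mapsto b+s$ and $x_{ij}\mapsto b_{ij}+s_{ij}$.
Then $x/b$ and $n_i/r_i$ become polynomials in $s,s_{ij}$ with constant term $1$, so they are $m$th powers in $F'$.

Over $F'$ the product (\ref{generic}) therefore becomes $\langle a_1+\lambda a_2,(b),a_3\rangle$.
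The latter does not contain $0$, by Theorem \ref{essential} and Lemma \ref{Laurent}.
Hence neither does (\ref{generic}).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
(1)$\Rightarrow$(2): \quad
By Lemmas \ref{localization} and \ref{rings}, we may assume that $R=\Z/d$ with $d\mid m$.
Now apply Proposition \ref{cyclic}.

\medskip

(2)$\Rightarrow$(3) and (2)$\Rightarrow$(4): \quad
These are special cases.

\medskip

(3)$\Rightarrow$(1): \quad
This is Proposition \ref{rational} with $k=\C$.

\medskip

(4)$\Rightarrow$(1): \quad
Combine Proposition \ref{surface} with Theorem \ref{essential}.
\end{proof}

In prime characteristic a single pencil of products gives the exact answer for each value of the parameter:

\begin{cor}
For every prime $p$ there exist a function field $F$ of a complex surface and classes $a_1,a_2,a_3,(b)\in H^1(G_F,\F_p)$ with the following property.
For every commutative $\F_p$-algebra $R$ and every $\lambda\in R$, the product $\langle a_1+\lambda a_2,(b),a_3\rangle$ is non-empty, and it contains $0$ if and only if $\lambda^p=\lambda$.
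\end{cor}
\begin{proof}
Take the test variety of Proposition \ref{surface} for $m=p$.
The product is non-empty by Definition \ref{test}(iii).
If $\lambda^p\neq\lambda$, it is essential by Theorem \ref{essential}.
If $\lambda^p=\lambda$, then the subring $\F_p[\lambda]$ satisfies (1), so the product contains $0$ over this subring, and hence over $R$.
\end{proof}

\begin{thebibliography}{HaW23}

\bibitem[Dwy75]{Dwy75}
W. G. Dwyer, \textit{Homology, Massey products and maps between groups}, J. Pure Appl. Algebra \textbf{6} (1975), 177--190.

\bibitem[EM17]{EM17}
I. Efrat and E. Matzri, \textit{Triple Massey products and absolute Galois groups}, J. Eur. Math. Soc. \textbf{19} (2017), 3629--3640.

\bibitem[Ful93]{Ful93}
W. Fulton, \textit{Introduction to Toric Varieties}, Ann. of Math. Stud. \textbf{131}, Princeton Univ. Press, 1993.

\bibitem[GMS03]{GMS03}
S. Garibaldi, A. Merkurjev and J.-P. Serre, \textit{Cohomological Invariants in Galois Cohomology}, Univ. Lecture Ser. \textbf{28}, Amer. Math. Soc., 2003.

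\bibitem[HaW23]{HaW23}
Y. Harpaz and O. Wittenberg, \textit{The Massey vanishing conjecture for number fields}, Duke Math. J. \textbf{172} (2023), 1--41.

\bibitem[HoW15]{HoW15}
M. J. Hopkins and K. G. Wickelgren, \textit{Splitting varieties for triple Massey products}, J. Pure Appl. Algebra \textbf{219} (2015), 1304--1319.

\bibitem[Mat14]{Mat14}
E. Matzri, \textit{Triple Massey products in Galois cohomology}, arXiv:1411.4146.

\bibitem[MSa]{MSa}
A. Merkurjev and F. Scavia, \textit{The Massey vanishing conjecture for fourfold Massey products modulo $2$}, Ann. Sci. \'Ec. Norm. Sup\'er.

\bibitem[MSb]{MSb}
A. Merkurjev and F. Scavia, \textit{Non-formality of Galois cohomology modulo all primes}, Compos. Math.

\bibitem[MSc]{MSc}
A. Merkurjev and F. Scavia, \textit{Galois representations modulo $p$ that do not lift modulo $p^2$}, J. Amer. Math. Soc.

\bibitem[MT16]{MT16}
J. Min\'a\v c and N. D. T\^an, \textit{Triple Massey products vanish over all fields}, J. London Math. Soc. \textbf{94} (2016), 909--932.

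\bibitem[MT17]{MT17}
J. Min\'a\v c and N. D. T\^an, \textit{Triple Massey products and Galois theory}, J. Eur. Math. Soc. \textbf{19} (2017), 255--284.

\bibitem[Pre26]{Pre26}
\textit{Counterexamples to the Massey Vanishing Conjecture for odd primes}, preprint, arXiv:2612.45703.

\bibitem[RS06]{RS06}
G. V. Ravindra and V. Srinivas, \textit{The Grothendieck--Lefschetz theorem for normal projective varieties}, J. Algebraic Geom. \textbf{15} (2006), 563--590.

\bibitem[RS09]{RS09}
G. V. Ravindra and V. Srinivas, \textit{The Noether--Lefschetz theorem for the divisor class group}, J. Algebra \textbf{322} (2009), 3373--3391.

\bibitem[Ser79]{Ser79}
J.-P. Serre, \textit{Local Fields}, Grad. Texts in Math. \textbf{67}, Springer, 1979.

\bibitem[STW82]{STW82}
D. B. Shapiro, J.-P. Tignol and A. R. Wadsworth, \textit{Witt rings and Brauer groups under multiquadratic extensions, II}, J. Algebra \textbf{78} (1982), 58--90.

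\end{thebibliography}

\end{document}
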